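\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\X}{\mathbb{X}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title[A short proof of Kosz's theorem on BMO spaces]{A short proof of Kosz's theorem on BMO spaces for nondoubling measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kosz determined which patterns of equalities and strict inclusions can occur among the spaces $BMO^p$, $p \geq 1$, on a metric measure space. We give a short and elementary proof of his theorem. The strict inclusions come from summing truncations of one function, and every pattern is realized by a weight on $\N$ with the metric $\min\{|m-n|,2\}$.
\end{abstract}

\maketitle

\section{Introduction}

Functions of bounded mean oscillation were introduced by John and Nirenberg \cite{JN}. Their inequality shows that one obtains the same class whether the oscillation is measured in $L^1$ or in $L^p$, $1<p<\infty$, and this remains true on every metric space with a doubling measure. Without doubling the exponent matters: Mateu, Mattila, Nicolau and Orobitg \cite{MMNO} found a space carrying a $BMO$ function which lies in no $BMO^p$ with $p>1$.

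Kosz \cite{K} then described all the ways in which $BMO^p$ can depend on $p$; see also \cite[Chapter 5]{K2}. His proof has two parts. The first transfers a strict inclusion from a pair of exponents $(p_1,p_2)$ to $(\alpha p_1,\alpha p_2)$, $\alpha>1$. It estimates signed roots of a function to show that two norms are not equivalent, and so it relies on the completeness of $BMO^p$ and the open mapping theorem to conclude that the spaces differ. The second and more technical part builds the examples. These are chains of stars whose sizes are chosen inductively, and they are analyzed by upper and lower estimates of level sets at every scale.

The purpose of this note is to simplify both parts. For the first we write down one function which gives all the strict inclusions below a given exponent at once, with no use of completeness or of the open mapping theorem. For the second we use a fixed metric space in which only one ball has more than three points. The equality $BMO^p=BMO$ then amounts to the convergence of a numerical series. The proof uses only basic integration theory.

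Several of the ideas are borrowed. The double-integral form of the oscillation is standard and is used in \cite{K}. Truncation of $BMO$ functions is standard too; see \cite[Sections 4 and 6]{DG} for both. Our use of H\"older's inequality is Littlewood's interpolation argument \cite{L}, familiar from the proof of Khintchine's inequality, and the series in Section 4 is an instance of the classical condensation of singularities. From the examples of \cite{K} we keep two ideas: small balls control the increments of a $BMO$ function between neighboring points, and the function to test grows linearly along a chain. Finally, cutting off the metric leaves a condition on small balls together with global integrability, which resembles the definition of $BMO$ for spaces of finite measure in \cite{CMM}.

\section{Main result}

By a metric measure space $\X=(X,\rho,\mu)$ we mean a metric space with a Borel measure such that $0<\mu(B)<\infty$ for all open balls $B$. If $f \colon X\to\mathbb{C}$ is integrable on each ball and $1\leq p<\infty$, we put
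\[
f_B=\frac{1}{\mu(B)}\int_B f\,d\mu, \qquad
\|f\|_{\ast,p}=\sup_B\Big(\frac{1}{\mu(B)}\int_B|f-f_B|^p\,d\mu\Big)^{1/p}.
\]
The functions with $\|f\|_{\ast,p}<\infty$, taken modulo constants, form the space $BMO^p(\X)$, and $BMO(\X)$ stands for $BMO^1(\X)$. H\"older's inequality gives
\begin{equation}\label{nested}
BMO^{p_2}(\X)\subset BMO^{p_1}(\X), \qquad 1\leq p_1<p_2<\infty.
\end{equation}

\begin{theorem}[Kosz]
Every metric measure space $\X$ satisfies one of the following.
\begin{enumerate}[label=(\alph*)]
\item $BMO^p(\X)=BMO(\X)$ for all $p\geq1$.
\item For some $p_0>1$ we have $BMO^p(\X)=BMO(\X)$ when $1\leq p<p_0$, and $BMO^{p_2}(\X)\subsetneq BMO^{p_1}(\X)$ when $1\leq p_1<p_2$ and $p_2\geq p_0$.
\item For some $p_0\geq1$ we have $BMO^p(\X)=BMO(\X)$ when $1\leq p\leq p_0$, and $BMO^{p_2}(\X)\subsetneq BMO^{p_1}(\X)$ when $1\leq p_1<p_2$ and $p_2>p_0$.
\end{enumerate}
Conversely, each case, with any admissible value of $p_0$, occurs for some $\X$.
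\end{theorem}

This is \cite[Theorem 1]{K}. In the arXiv version of that paper the two sides of the strict inclusions are interchanged by a misprint; the intended direction is that of \eqref{nested}.

\section{Proof of Theorem 1}

Each half of the theorem rests on one statement. The two statements are proved in Sections 4 and 5.

\begin{lemma}
Let $q>1$ and suppose that $BMO^q(\X)\neq BMO(\X)$. Then there is a function $g\notin BMO^q(\X)$ which belongs to $BMO^p(\X)$ for all $1\leq p<q$.
\end{lemma}

Let $\N=\{1,2,\dots\}$. We call a sequence $w=(w_n)_{n\in\N}$ of positive numbers a \emph{weight} if, for some constant $C$,
\begin{equation}\label{weight}
w_{n+1}\leq w_n\leq Cw_{n+1} \quad (n\in\N), \qquad \sum_{n=1}^\infty n\,w_n<\infty.
\end{equation}

\begin{proposition}
For each weight $w$ there is a metric measure space $\X_w$ such that, for every $p\geq1$,
\[
BMO^p(\X_w)=BMO(\X_w) \iff \sum_{n=1}^\infty n^p\,w_n<\infty.
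\]
\end{proposition}

\begin{proof}[Proof of Theorem 1]
By \eqref{nested}, the set
\[
I=\{p\geq1 : BMO^p(\X)=BMO(\X)\}
\]
is an interval containing $1$. Thus it is $[1,\infty)$, or $[1,p_0)$ with $p_0>1$, or $[1,p_0]$ with $p_0\geq1$. If $1\leq p_1<p_2$ and $p_2\notin I$, then Lemma 1 with $q=p_2$ shows that the inclusion \eqref{nested} is strict. So the three forms of $I$ give (a), (b) and (c), respectively.

For the converse, take
\[
w_n=2^{-n}, \qquad w_n=\frac{1}{n^{p_0+1}}, \qquad w_n=\frac{1}{n^{p_0+1}(1+\log n)^2},
\]
with $p_0>1$ in the second formula and $p_0\geq1$ in the third. These sequences are weights, and $\sum n^pw_n$ converges for all $p$, exactly for $p<p_0$, and exactly for $p\leq p_0$, respectively. By Proposition 1, every interval $I$ listed above occurs.
\end{proof}

\section{Proof of Lemma 1}

Write $Df(x,y)=|f(x)-f(y)|$ and
\[
[f]_p=\sup_B\Big(\frac{1}{\mu(B)^2}\int_B\int_B Df(x,y)^p\,d\mu(x)\,d\mu(y)\Big)^{1/p}.
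\]
Jensen's inequality gives $\|f\|_{\ast,p}\leq[f]_p$, and the bound $Df(x,y)\leq|f(x)-f_B|+|f(y)-f_B|$ gives $[f]_p\leq2\|f\|_{\ast,p}$. We may therefore use $[\,\cdot\,]_p$ in place of $\|\cdot\|_{\ast,p}$ from now on.

\begin{proof}[Proof of Lemma 1]
Choose $f$ with $[f]_1\leq1$ and $[f]_q=\infty$. Passing to its real or imaginary part, we may assume that $f$ is real. The truncations $f_k=\max\{-k,\min\{f,k\}\}$ satisfy $Df_k\uparrow Df$ as $k\to\infty$. Hence $[f_k]_1\leq1$, while the finite numbers $[f_k]_q$ tend to $\infty$ by monotone convergence. Pick truncations $u_n=f_{k_n}$ with $A_n:=[u_n]_q\geq2^n$, and set
\[
g=\sum_{n=1}^\infty\frac{n}{A_n}\,u_n.
\]
Since $|u_n|\leq|f|$, the series converges pointwise and $|g|\leq2|f|$, so $g$ is integrable on balls.

If $f(x)\geq f(y)$, then $u_n(x)\geq u_n(y)$ for all $n$. Thus the differences of the terms never cancel:
\begin{equation}\label{sum}
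Dg=\sum_{n=1}^\infty\frac{n}{A_n}\,Du_n.
\end{equation}
Keeping only the $n$th term, we get $[g]_q\geq n$ for every $n$. Hence $g\notin BMO^q(\X)$.

For $1\leq p<q$, define $\theta\in(0,1]$ by $1/p=\theta+(1-\theta)/q$. H\"older's inequality on each $B\times B$ gives
\[
[u_n]_p\leq[u_n]_1^{\theta}\,[u_n]_q^{1-\theta}\leq A_n^{1-\theta}.
\]
By \eqref{sum} and Minkowski's inequality,
\[
[g]_p\leq\sum_{n=1}^\infty nA_n^{-\theta}\leq\sum_{n=1}^\infty n\,2^{-n\theta}<\infty. \qedhere
\]
\end{proof}

\section{Test spaces}

Given a weight $w$, define $\X_w=(\N,\rho,\mu)$ by
\[
\rho(m,n)=\min\{|m-n|,2\}, \qquad \mu(\{n\})=w_n.
\]
The balls centered at $n$ are $\{n\}$, $\{n-1,n,n+1\}\cap\N$ and $\N$. All of them have positive and finite measure.

\begin{proof}[Proof of Proposition 1]
Let $h(n)=n$, which is integrable by \eqref{weight}. On every ball $B\neq\N$ we have $|h-h_B|\leq2$. So $h\in BMO^p(\X_w)$ if and only if $h-h_{\N}\in L^p(\mu)$. As $\mu$ is finite, this says that
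\begin{equation}\label{moment}
h\in BMO^p(\X_w) \iff \sum_{n=1}^\infty n^p\,w_n<\infty.
\end{equation}
In particular $h\in BMO(\X_w)$, and $BMO^p(\X_w)\neq BMO(\X_w)$ if the series diverges.

Suppose now that the series converges, and let $f\in BMO(\X_w)$. The ball $\{n,n+1,n+2\}$ has measure at most $3w_n$. Keeping one term of the double integral over this ball, we find that
\[
[f]_1\geq\frac{w_nw_{n+1}}{(3w_n)^2}\,|f(n+1)-f(n)|\geq\frac{|f(n+1)-f(n)|}{9C}.
\]
Hence $|f(m)-f(n)|\leq9C[f]_1|m-n|$ for all $m,n$, that is, $Df\leq9C[f]_1\,Dh$. Together with \eqref{moment} this yields
\begin{equation}\label{compare}
[f]_p\leq9C\,[h]_p\,[f]_1<\infty,
\end{equation}
so $f\in BMO^p(\X_w)$.
\end{proof}

This completes the proof of Theorem 1.

\section{Some related constructions}

We end with two observations which are not needed for Theorem 1. Kosz also showed \cite[Proposition 5]{K} that all the norms $\|\cdot\|_{\ast,p}$ may be equivalent on a space where the John--Nirenberg inequality fails. One more weight gives such a space.

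\begin{proposition}
Let $w_n=e^{-\sqrt n}$. Then the norms $\|\cdot\|_{\ast,p}$, $p\geq1$, are equivalent on $BMO(\X_w)$, but for $h(n)=n$ there are no constants $c_1,c_2>0$ such that
\[
\mu(\{|h-h_{\N}|>\lambda\})\leq c_1e^{-c_2\lambda}\mu(\N), \qquad \lambda>0.
\]
\end{proposition}

\begin{proof}
The equivalence follows from \eqref{moment} and \eqref{compare}. If $n>2h_{\N}$ and $\lambda=n/2$, then the set on the left contains $n$. Its measure is thus at least $e^{-\sqrt n}$, which exceeds the right-hand side for large $n$.
\end{proof}

The examples of \cite{K} carry the counting measure. This is not part of Theorem 1, and ours do not share that feature. Those examples are also unbounded and have finite balls, and these two properties are easy to arrange here.

\begin{proposition}
The space in Proposition 1 can be chosen to be unbounded, with every ball a finite set.
\end{proposition}

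\begin{proof}
Keep $\mu$, and for $m<n$ let the distance $\rho'(m,n)$ be $n$ if $m=n-1$ and $n+2$ otherwise. This defines an unbounded metric, since for any third point $k$ we have $\rho'(m,k)\geq2$ and $\rho'(k,n)\geq n$. A ball with center $n$ and radius $r\leq n+2$ is contained in $\{n-1,n,n+1\}\cap\N$, with equality for $r=n+2$. The remaining balls are of the form $\{1,\dots,N\}$. They exhaust $\N$, and their measures lie between $w_1$ and $\mu(\N)$. Hence $[h]_p<\infty$ if and only if $Dh\in L^p(\mu\times\mu)$, that is, $h\in L^p(\mu)$. This is \eqref{moment}, and the rest of the proof of Proposition 1 is unchanged.
\end{proof}

\end{document}
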